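\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}
\newcommand{\set}[1]{\left\{#1\right\}}
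\newcommand{\wA}{\mathsf A}
\newcommand{\wB}{\mathsf B}
\newcommand{\wC}{\mathsf C}
\newcommand{\wD}{\mathsf D}
\newcommand{\wE}{\mathsf E}

\begin{document}

\title[Unique codings of fat Sierpinski simplices]{Critical bases for fat Sierpinski simplices, and a reversed phase transition in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d,M\ge1$ and $\beta\in(1,M+1)$ consider the $d$-dimensional self-similar set generated by the maps $x\mapsto(x+a)/\beta$, where $a$ runs over the vectors in $\Z_{\ge0}^{d+1}$ with coordinate sum $M$. Let $U_\beta$ be its set of points with a unique coding, and $\widetilde U_\beta\subset U_\beta$ its intrinsic univoque set. For $d=2$ and $M\ge2$, Cai, Kong, Li and Zhang found the bases at which these sets become infinite and acquire positive Hausdorff dimension. We find both critical bases of $\widetilde U_\beta$ for all $d$ and $M$. They are also the critical bases of $U_\beta$ when $M\ge d^2$. We then answer in the negative the question whether the planar theorem for $U_\beta$ extends to $M=1$. In that case there are transcendental numbers $\beta_-\approx1.53255$ and $\beta_+\approx1.53737$, both below the critical base $1.55356\ldots$ of $\widetilde U_\beta$, such that $U_\beta$ is countable for $\beta<\beta_-$, has positive dimension for $\beta_-<\beta<\beta_+$, and is countable again for $\beta_+<\beta\le1.54368\ldots$.
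\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d,M\ge1$, put $n=d+1$, and let $\beta\in(1,M+1)$. The \emph{fat Sierpinski simplex} $S_\beta$ is the attractor of the maps
\[
f_a(x)=\frac{x+a}{\beta},\qquad a\in\Omega_{n,M}:=\set{(a^1,\dots,a^n)\in\Z_{\ge0}^n: a^1+\dots+a^n=M}.
\]
Its convex hull $\Delta_\beta$ is the $d$-dimensional simplex of all $x\in\R_{\ge0}^n$ with coordinate sum $M/(\beta-1)$. When $d=2$, deleting the last coordinate gives the gasket studied in \cite{CKLZ}. A sequence $\ba=(a_k)\in\Omega_{n,M}^\N$ is a \emph{coding} of the point $\Pi_\beta(\ba):=\sum_{k\ge1}a_k\beta^{-k}$. The \emph{univoque set} $U_\beta$ consists of the points with exactly one coding. It contains the \emph{intrinsic univoque set}
\[
\widetilde U_\beta:=\set{\Pi_\beta(\ba):\Pi_\beta(\si^k\ba)\notin O_\beta\ \ \forall k\ge0},\qquad O_\beta:=\bigcup_{a\ne b}f_a(\Delta_\beta)\cap f_b(\Delta_\beta),
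\]
where $\si$ is the left shift. The two sets agree when $S_\beta=\Delta_\beta$. Otherwise the orbit of a uniquely coded point may enter $O_\beta$, provided that the competing digits lead into holes of $S_\beta$.

For $d=1$ we are dealing with unique $\beta$-expansions. Their set becomes infinite after a generalized golden ratio, and has positive Hausdorff dimension after the Komornik--Loreti constant (see \cite{EJK,KL,GS,Baker}). For $d=2$ and $M=1$, Broomhead, Montaldi and Sidorov \cite{BMS} described the holes of $S_\beta$ for $\beta\le\beta_*$, where
\[
\beta_*\approx1.54369\quad\text{is the real root of}\quad x^3-2x^2+2x-2.
\]
Sidorov \cite{Sidorov} found the analogue of the golden ratio for this gasket, and asked for the analogue of the Komornik--Loreti constant. Kong and Li \cite{KongLi} introduced $\widetilde U_\beta$ and answered the question for that set, whose periodic codings were later studied in \cite{KZ}. The closest earlier work is that of Cai, Kong, Li and Zhang \cite{CKLZ}. They determined both critical bases of $U_\beta$ and $\widetilde U_\beta$ for $d=2$ and $M\ge2$, with a separate argument for each residue of $M$ modulo $3$. They left open whether, for $M=1$, the constant of Kong and Li is critical for $U_\beta$ as well.

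We extend the theorem of \cite{CKLZ} to every dimension and settle this question. Let $(\tau_j)_{j\ge0}=01101001\ldots$ be the Thue--Morse sequence, and write $\tau=\tau_1\tau_2\ldots$ and $\bar\tau_j=1-\tau_j$. For a rational $\al=p/q>0$ in lowest terms and $\be=e_1e_2\ldots\in\set{0,1}^\N$, define the sequence $\Phi_\al(\be)=u_1u_2\ldots$ through its partial sums:
\begin{equation}\label{eq:Phi}
u_1+\dots+u_k=\begin{cases}\lceil k\al\rceil&\text{if }q\nmid k,\\ k\al+e_{k/q}&\text{if }q\mid k.\end{cases}
\end{equation}
For a bounded sequence of integers put $\pi_\beta(u_1u_2\ldots)=\sum_{k\ge1}u_k\beta^{-k}$.

\begin{definition}\label{def:bases}
Let $\al=M/n$, $g=\gcd(M,n)$ and $m=\min\set{g+1,n}$. The \emph{generalized golden ratio} $\beta_G$ and the \emph{generalized Komornik--Loreti constant} $\beta_c$ of the pair $(d,M)$ are the numbers larger than $1$ satisfying
\[
\pi_{\beta_G}\big(\Phi_\al(0^\f)\big)=1\qquad\text{and}\qquad\pi_{\beta_c}\big(\Phi_\al(\Phi_{1/m}(\tau))\big)=1.
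\]
\end{definition}

For $d=2$ these are the constants of \cite{CKLZ}. The first values for $d=3$ are listed in Table \ref{tab:3}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
$M$&$m$&$\Phi_\al(\Phi_{1/m}(\tau))$&$\beta_G\approx$&$\beta_c\approx$\\\hline
1&2&$1001000100001001\ldots$&1.3803&1.4358\\
2&3&$1100110010110010\ldots$&1.6180&1.7537\\
3&2&$1111011101101111\ldots$&1.9276&1.9645\\
4&4&$2012011201112012\ldots$&2&2.3578
\end{tabular}
\medskip
\caption{The critical bases for the tetrahedron.}\label{tab:3}
\end{table}

\begin{theorem}\label{th:main}
For all $d,M\ge1$, $\beta_G$ is a Perron number and $\beta_c$ is transcendental. The set $\widetilde U_\beta$
\begin{enumerate}[{\rm(i)}]
\item consists of the $d+1$ vertices of $\Delta_\beta$ if $\beta\le\beta_G$;
\item is countably infinite if $\beta_G<\beta<\beta_c$;
\item is uncountable with $\dim_H\widetilde U_\beta=0$ if $\beta=\beta_c$;
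\item satisfies $\dim_H\widetilde U_\beta>0$ if $\beta>\beta_c$.
\end{enumerate}
Moreover, $U_\beta=\widetilde U_\beta$ for $\beta\le1+M/d$. Hence {\rm(i)--(iv)} hold for $U_\beta$ whenever $\beta_c\le1+M/d$. This is the case if $M\ge d^2$, and also if $d=2$ and $M\ge2$.
\end{theorem}

One would like to drop the condition $\beta_c\le1+M/d$. The first pair violating it is $(d,M)=(2,1)$, for which $\beta_G\approx1.46557$ and $\beta_c\approx1.55356$. Our second result shows that the conclusion is false there.

\begin{definition}\label{def:pm}
Let $P_0=x^{-1}+x^{-2}+x^{-5}$, $P_1=x^{-3}+x^{-9}$, $Q_0=x^{-8}+x^{-11}+x^{-12}+x^{-15}+x^{-18}$ and $Q_1=x^{-7}+x^{-14}+x^{-16}+x^{-20}$. We denote by $\beta_-\approx1.53255$ and $\beta_+\approx1.53737$ the unique roots in $[1.532,\beta_*]$ of, respectively,
\begin{gather*}
\sum_{j\ge0}\frac{P_{\tau_j}+Q_{\tau_{j+1}}}{x^{20j}}=x^3-x^2,\\
\sum_{j\ge0}\frac{\bar\tau_{j+1}(x^{-1}+x^{-2})+\tau_{j+2}x^{-4}+\bar\tau_{j+2}x^{-5}+\tau_{j+1}x^{-6}}{x^{7j}}=x+x^2-x^3.
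\end{gather*}
\end{definition}

\begin{theorem}\label{th:plane}
Let $d=2$ and $M=1$. The numbers $\beta_-$ and $\beta_+$ are transcendental. The set $U_\beta$
\begin{enumerate}[{\rm(i)}]
\item is countably infinite if $\beta\in(\beta_G,\beta_-)\cup(\beta_+,\beta_*]$;
\item is uncountable with $\dim_HU_\beta=0$ if $\beta\in\set{\beta_-,\beta_+}$;
\item satisfies $\dim_HU_\beta>0$ if $\beta\in(\beta_-,\beta_+)$.
\end{enumerate}
\end{theorem}

Thus $\beta_-$ is the least base for which $U_\beta$ is uncountable, which answers Sidorov's question for $U_\beta$ itself. The question in \cite{CKLZ} has a negative answer: neither $\beta_c$ nor any other base separates zero dimension from positive dimension. Two cases remain undecided here. These are the size of $U_\beta$ for $(d,M)=(2,1)$ and $\beta_*<\beta\le\beta_c$, and its size for $d\ge3$ and $1+M/d<\beta\le\beta_c$.

We use some known ideas. The words $\Phi_\al(0^\f)$ are mechanical words, whose role as expansions of $1$ is well established (cf.~\cite{ChiKwon}). Compositions of Sturmian and Thue--Morse substitutions describe critical values in several one-dimensional problems \cite{Steiner,AK,KSZ}, and for $\al<1$ our $\Phi_\al$ is a form of the Farey word substitution of Allaart and Kong \cite{AK}. Transcendence is deduced from Mahler's theorem as in \cite{AC,KongLi,CKLZ}. The new step in Theorem \ref{th:main} is the counting identity \eqref{eq:count}, which reduces the pair $(n,M)$ to $(m,1)$, and then to $(2,1)$.

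Section \ref{sec:char} gives the symbolic description of $\widetilde U_\beta$, and Section \ref{sec:general} proves Theorem \ref{th:main}. In Section \ref{sec:patterns} we take $(d,M)=(2,1)$ and show that a unique coding which keeps returning to $O_\beta$ is built from five words. Theorem \ref{th:plane} is deduced in Section \ref{sec:transitions}.

\section{Characterization of $\widetilde U_\beta$}\label{sec:char}

Put $\U_\beta=\Pi_\beta^{-1}(U_\beta)$ and $\widetilde\U_\beta=\Pi_\beta^{-1}(\widetilde U_\beta)$. We view $\ba\in\Omega_{n,M}^\N$ as an array with $n$ \emph{rows} $\ba^i=a_1^ia_2^i\ldots$ and all column sums equal to $M$. The $i$th unit vector is written $\one_i$. Sequences of integers are ordered lexicographically, and $\de(\beta)$ is the quasi-greedy expansion of $1$ in base $\beta$. The following facts are classical.

\begin{lemma}\label{lem:classical}\mbox{}
\begin{enumerate}[{\rm(i)}]
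\item {\rm(\cite{Parry,BK})} The map $\de$ is an increasing bijection from $(1,M+1]$ onto the set of $\bu\in\set{0,\dots,M}^\N$ with $0^\f\prec\si^k\bu\lle\bu$ for all $k\ge0$.
\item {\rm(\cite{Parry})} A sequence $\bc\in\set{0,\dots,M}^\N$ satisfies $\pi_\beta(\si^k\bc)<1$ for all $k\ge0$ if and only if $\si^k\bc\prec\de(\beta)$ for all $k\ge0$.
\item {\rm(\cite{Mahler})} If $z$ is algebraic and $0<|z|<1$, then $\sum_{j\ge1}\tau_jz^j$ is transcendental.
\end{enumerate}
\end{lemma}

For a sequence $\bu$ of integers let
\[
X_{n,M}(\bu):=\set{\ba\in\Omega_{n,M}^\N:\si^k\ba^i\prec\bu\ \text{ for all }k\ge0,\ 1\le i\le n}.
\]
The next proposition is the $d$-dimensional form of results in \cite[Section 2]{KongLi} and \cite[Section 2]{CKLZ}.

\begin{proposition}\label{prop:char}
The set $\widetilde\U_\beta$ contains the sequences $(M\one_i)^\f$, and each of its other elements has a tail in $X_{n,M}(\de(\beta))$. Conversely, $(M\one_i)^k\ba\in\widetilde\U_\beta$ for all $\ba\in X_{n,M}(\de(\beta))$ and $k\ge0$. If $\beta\le1+M/d$, then $U_\beta=\widetilde U_\beta$.
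\end{proposition}

\begin{proof}
Let $k\ge1$. The point $\Pi_\beta(\si^{k-1}\ba)$ lies in $f_b(\Delta_\beta)$ exactly when $b\le a_k+\Pi_\beta(\si^k\ba)$ coordinatewise. If this holds for some $b\ne a_k$, then $b^i>a_k^i$ for some $i$, so $a^i_k<M$ and $\pi_\beta(\si^k\ba^i)\ge1$. Conversely, given such an $i$, we obtain a suitable $b$ by moving one unit of $a_k$ to the $i$th coordinate. Hence
\[
\ba\in\widetilde\U_\beta\quad\Longleftrightarrow\quad\pi_\beta(\si^k\ba^i)<1\ \text{ whenever }a_k^i<M.
\]
If $\pi_\beta(\si^k\ba^i)<1$ and $a_{k+1}^i=M$, then $\pi_\beta(\si^{k+1}\ba^i)<\beta-M<1$. So for $\ba\in\widetilde\U_\beta$ the inequality holds at all times after the first digit of $\ba^i$ smaller than $M$. The first two assertions now follow from Lemma \ref{lem:classical}(ii).

If $\beta\le1+M/d$ and $x\in\Delta_\beta$, then $\sum_i\lfloor\beta x^i\rfloor>M+\frac M{\beta-1}-n\ge M-1$. So $b\le\beta x$ for some digit $b$, and therefore $S_\beta=\Delta_\beta$. Every point of $O_\beta$ then has at least two codings.
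\end{proof}

For a set $Y$ of sequences over a finite alphabet, let $h(Y)$ be the infimum of all $\gamma\ge0$ such that $Y$ is covered by countably many sets, each having $O(2^{\gamma k})$ prefixes of length $k$. Note that $h(Y)$ is finite, and is unchanged if arbitrary finite prefixes are attached to the elements of $Y$. By a \emph{subshift} we mean a compact set $Y$ with $\si Y\subset Y$.

\begin{lemma}\label{lem:dim}
If $h(Y)=0$, then $\dim_H\Pi_\beta(Y)=0$. If $Y\subset\U_\beta$ is a subshift of positive entropy, then $\dim_H\Pi_\beta(Y)>0$.
\end{lemma}

\begin{proof}
The first claim holds because a cylinder of length $k$ has an image of diameter $O(\beta^{-k})$. For the second, the compact sets $\Pi_\beta(\set{\ba\in Y:a_1=a})$ are disjoint, so their mutual distances exceed some $c>0$. If $\ba,\bb\in Y$ agree in exactly $k$ initial digits, then $|\Pi_\beta(\ba)-\Pi_\beta(\bb)|\ge c\beta^{-k}$. Thus $\Pi_\beta$ is bi-Lipschitz on $Y$ for the metric $\beta^{-k}$. In this metric $\dim_HY$ is the entropy of $Y$ divided by $\log\beta$ (see \cite{Furstenberg}).
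\end{proof}

\section{The critical bases $\beta_G$ and $\beta_c$ for general $d$ and $M$}\label{sec:general}

Let $\al=M/n=p/q$ in lowest terms, so that $n=gq$, and let $m$ be as in Definition \ref{def:bases}. Theorem \ref{th:main} rests on the following renormalization.

\begin{proposition}\label{prop:renorm}
Let $\be\in\set{0,1}^\N$, $X=X_{n,M}(\Phi_\al(\be))$ and $X'=X_{m,1}(\be)$.
\begin{enumerate}[{\rm(i)}]
\item If $X'$ is uncountable, or has exponentially many prefixes, then the same is true of $X$.
\item Suppose $\be\lle\Phi_{1/m}(1^\f)$. Then $h(X)\le\frac n{mq}h(X')$, and $X$ is countable if $X'$ is.
\item $X_{n,M}(\bu)\ne\emptyset$ if and only if $\bu\succ\Phi_\al(0^\f)$.
\end{enumerate}
\end{proposition}

\subsection{Properties of $\Phi_\al$}
By \eqref{eq:Phi} the map $\Phi_\al$ is continuous and strictly increasing. We call $(G_k)_{k\ge0}$ a \emph{profile} of an integer sequence $\bc$ if
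\[
G_k\in[0,1]\cap\tfrac1q\Z\qquad\text{and}\qquad c_{k+1}=\al+G_{k+1}-G_k\qquad\forall k\ge0.
\]
In that case $0\le c_k\le\al+1$, and $G_k\equiv(r-kp)/q\pmod1$ for some $r\in\Z/q\Z$, which we call the \emph{class} of the profile. The class determines $G_k$ unless $kp\equiv r\pmod q$. At those times $G_k\in\set{0,1}$, and these values form the \emph{free sequence} of the profile. Every class and every binary free sequence can occur.

\begin{lemma}\label{lem:profile}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $\bc$ have profile $(G_k)$. If $G_k=0$, then $\si^k\bc=\Phi_\al(G_{k+q}G_{k+2q}\ldots)$. If $G_k>0$, then $\si^k\bc\lle\Phi_\al(0^\f)$.
\item If all shifts of an integer sequence $\bc$ are smaller than $\Phi_\al(\be)$, then any $l$ consecutive digits of $\bc$ have sum at most $l\al+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $l$th partial sum of $\si^k\bc$ is the integer $l\al+G_{k+l}-G_k$. For $G_k=0$ this is \eqref{eq:Phi}. For $G_k>0$ it is less than $l\al+1$, hence at most $\lceil l\al\rceil$.

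(ii) Write $\Phi_\al(\be)=(u_j)$, so that $u_1+\dots+u_j\le j\al+1$. From any position on, $\bc$ is a concatenation of blocks $u_1\ldots u_{j-1}b$ with $b<u_j$. Such a block has sum at most $j\al$, and a final incomplete block of length $j$ has sum at most $j\al+1$.
\end{proof}

We have $\Phi_{1/2}(\be)=1e_1\bar e_1e_2\bar e_2\ldots$, where $\bar e=1-e$. Hence
\begin{equation}\label{eq:TM}
\Phi_{1/2}(\tau)=\tau,\qquad\text{and}\qquad\Phi_{1/2}^j(\be)\to\tau\quad\text{for every }\be.
\end{equation}

\begin{lemma}\label{lem:bases}
We have $\de(\beta_G)=\Phi_\al(0^\f)$ and $\de(\beta_c)=\Phi_\al(\Phi_{1/m}(\tau))$. Furthermore, $\beta_G$ is a Perron number and $\beta_c$ is transcendental.
\end{lemma}

\begin{proof}
The sequence $\Phi_\al(\be)$ has a profile of class $0$ with free sequence $0\be$. So its digits lie between $0$ and $\lfloor\al\rfloor+1\le M$, and have mean $\al\in(0,M)$. By Lemma \ref{lem:profile}(i), if $\be$ is at least as large as all its shifts, then so is $\Phi_\al(\be)$. This applies to $0^\f$, hence to $\tau$ by \eqref{eq:TM}, and hence to $\Phi_{1/m}(\tau)$. Lemma \ref{lem:classical}(i) gives the two expansions.

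Since $\Phi_\al(0^\f)=(u_1\ldots u_q)^\f$, the number $\beta_G$ solves $u_1x^{-1}+\dots+u_qx^{-q}+x^{-q}=1$. As $u_1\ge1$, the triangle inequality shows that all other solutions have smaller modulus. Finally, by \eqref{eq:Phi} the generating function of $\Phi_\al(\be)$ is the sum of $(1-z)\sum_je_jz^{qj}$ and a fixed element of $\mathbb Q(z)$. So $z=1/\beta_c$ satisfies
\[
1=R(z)+(1-z)(1-z^q)\sum_{j\ge1}\tau_jz^{qmj}\qquad\text{with }R\in\mathbb Q(z),
\]
and Lemma \ref{lem:classical}(iii) shows that $z$ is transcendental.
\end{proof}

\subsection{Patterns in $X_{n,M}$}
We first decide when rows with profiles fit together into an array.

\begin{lemma}\label{lem:count}
Take $n$ rows with profiles, $N_r$ of them of class $r$. All column sums equal $M$ if and only if, for each $r$, the free sequences of class $r$ add up to a constant sequence $K_r^\f$, and
\begin{equation}\label{eq:count}
N_r=g+K_r-K_{r+1}\qquad\forall r\in\Z/q\Z.
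\end{equation}
\end{lemma}

\begin{proof}
As $n\al=M$, the column sums equal $M$ exactly when the sum $T_k$ of the $n$ profiles does not depend on $k$. Let $F(r)=\sum_{r'}N_{r'}\{(r'-r)/q\}$, where $\{\cdot\}$ is the fractional part. If $kp\equiv r$, then $T_k-F(r)$ is the number of profiles of class $r$ that equal $1$ at time $k$. So $T_k$ is constant if and only if these numbers are constants $K_r$ and $F(r)+K_r$ is independent of $r$. It remains to note that $F(r)-F(r+1)=n/q-N_r=g-N_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:renorm}]
(i) Given $\bb\in X'$, take $m$ rows of class $0$ whose free sequences are the rows of $\bb$. If $q=1$, then $m=n=g$ and we need no more rows. If $q\ge2$, then $m=g+1$, and we add $g-1$ rows of class $-1$ and $g$ rows of each remaining class, all with free sequence $0^\f$. In both cases \eqref{eq:count} holds with $K_0=1$ and all other $K_r=0$. Since $X'\ne\emptyset$ forces $\be\succ0^\f$, Lemma \ref{lem:profile}(i) shows that the resulting array lies in $X$. Its first $qk$ columns, together with $b_1$, determine $b_1\ldots b_k$. This proves (i).

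(ii) Let $\ba\in X$ and $L_k^i=a_1^i+\dots+a_k^i-k\al\in\frac1q\Z$. By Lemma \ref{lem:profile}(ii), $L_l^i\le L_k^i+1$ for $l\ge k\ge0$. Since $L_0^i=0$ and $\sum_iL_k^i=0$, we get $-d\le L^i_k\le1$. So $c_i=\liminf_kL_k^i$ is attained infinitely often, and $c_i\le L_k^i\le c_i+1$ for large $k$. Thus, after deleting a prefix of $\ba$,
\begin{equation}\label{eq:eventually}
\text{every row has a profile which vanishes infinitely often.}
\end{equation}
Let $\ep$ be the free sequence of a row. If $\ep_j=0$, then $\si^j\ep\prec\be$ by Lemma \ref{lem:profile}(i). If $\ep_j=1$, then $\si^j\ep\lle\si^{j-1}\ep$. After deleting a longer prefix, all shifts of all free sequences are therefore smaller than $\be\lle\Phi_{1/m}(1^\f)$. By Lemma \ref{lem:profile}(ii), with $1/m$ in place of $\al$, each free sequence has upper density at most $1/m$. Hence $mK_r\le N_r$. If $K_r\ge1$, then \eqref{eq:count} gives
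\[
mK_r\le N_r\le\min\set{g+K_r,n}\le m-1+K_r.
\]
As $m\ge2$, this forces $K_r=1$ and $N_r=m$. So in each class the free sequences either all vanish or form an element of $X'$.

Consequently $\ba$ is determined by a finite prefix, the classes of its rows, the numbers $K_r$, and at most $n/m$ elements of $X'$. Given the other data, the first $k$ columns of these elements determine at least $qk-1$ columns of $\ba$. Both claims follow.

(iii) Taking $g$ rows of each class, all with free sequence $0^\f$, we obtain an element of $X_{n,M}(\bu)$ for every $\bu\succ\Phi_\al(0^\f)$. On the other hand, suppose $\ba\in X_{n,M}(\Phi_\al(0^\f))$. By \eqref{eq:eventually} and Lemma \ref{lem:profile}(i), each row has a tail $\Phi_\al(\ep)\lge\Phi_\al(0^\f)$, a contradiction.
\end{proof}

\subsection{Phase transitions of $\widetilde U_\beta$}

\begin{proposition}\label{prop:X}
Let $\kappa=\Phi_\al(\Phi_{1/m}(\tau))$. The set $X_{n,M}(\bu)$ is countable if $\bu\prec\kappa$, is uncountable with $h=0$ if $\bu=\kappa$, and contains a subshift of positive entropy if $\bu\succ\kappa$.
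\end{proposition}

\begin{proof}
Put $\Psi_j=\Phi_\al\circ\Phi_{1/m}\circ\Phi_{1/2}^j$. We apply Proposition \ref{prop:renorm} along the chain of pairs
\[
(n,M)\to(m,1)\to(2,1)\to(2,1)\to\cdots.
\]
The hypothesis of part (ii) holds whenever $\be$ is $0^\f$ or lies in the image of the relevant map $\Phi_{1/m}$, and this will be so at every step.

If $\bu\prec\kappa$, then $\bu\prec\Psi_j(0^\f)$ for some $j$, by \eqref{eq:TM}. Since $X_{2,1}(0^\f)$ is empty, $X_{n,M}(\Psi_j(0^\f))$ is countable.

If $\bu\succ\kappa$, then $\bu\succ\Psi_j(1^\f)$ for some $j$. The set $X_{2,1}(1^\f)$ has $2^k$ prefixes of length $k$. So the closure of $X_{n,M}(\Psi_j(1^\f))$ is a subshift of positive entropy, and it lies in $X_{n,M}(\bu)$.

Finally, $\tau=\Phi_{1/2}(\tau)$ gives $h(X_{2,1}(\tau))\le\frac12h(X_{2,1}(\tau))$, so $h(X_{2,1}(\tau))=0$. Glendinning and Sidorov \cite{GS} proved that for $d=M=1$ and $\de(\beta)=\tau$ the set $U_\beta$ is uncountable. By Proposition \ref{prop:char}, so is $X_{2,1}(\tau)$. Both properties pass to $X_{n,M}(\kappa)$.
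\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:char}, $\widetilde U_\beta$ consists of the vertices if $X_{n,M}(\de(\beta))$ is empty, and is infinite otherwise. So everything except the last sentence follows from Propositions \ref{prop:char}, \ref{prop:renorm}(iii) and \ref{prop:X}, together with Lemmas \ref{lem:dim} and \ref{lem:bases}.

Write $M=nN+r$ with $0\le r<n$. The digits of $\de(\beta_c)$ are at most $N+1$, so $\beta_c\le N+2$. This is at most $1+M/d$ when $N+r\ge d$. If $N+r<d$, then $M\le n(d-1)<d^2$. For $d=2$ and $M\ge2$ only $M=3$ remains. There $\de(\beta_c)$ begins with $2020$, and $\pi_{5/2}(2020\,2^\f)<1$ gives $\beta_c<5/2$.
\end{proof}

\section{Patterns in $\U_\beta$ for $d=2$ and $M=1$}\label{sec:patterns}

From now on $d=2$, $M=1$ and $3/2<\beta\le\beta_*$. We write the digits $\one_1,\one_2,\one_3$ as letters $1,2,3$, and index coordinates by subscripts. Inequalities between vectors are coordinatewise. Put
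\[
\la=\frac1\beta,\quad s=\frac1{\beta-1},\quad\rho=s-1,\quad\mu=\beta^3-\beta^2,\quad t=\beta-\mu,\quad\hat t=\beta^7t-\beta^3-\beta.
\]
The points of $\Delta_\beta$ have coordinate sum $s$. Consider five words, each with a permutation called its \emph{frame}:
\[
\begin{array}{c|c|c|c|c}
\wA=1121332&\wB=1123132&\wC=1123131223&\wD=1123132123&\wE=1123132121332\\\hline
(3,2,1)&(1,2,3)&(2,3,1)&(1,3,2)&(3,2,1)
\end{array}
\]
An \emph{itinerary} is a sequence $\om\in\set{\wA,\wB,\wC,\wD,\wE}^\N$. Its coding $\ba(\om)$ is defined recursively: it is the word $\om_1$, followed by $\ba(\si\om)$ with the letters $1,2,3$ renamed $i,j,l$, where $(i,j,l)$ is the frame of $\om_1$. Put $y(\om)=\Pi_\beta(\ba(\om))$. According to $\om_1$, the point $y=y(\om)$ depends on $y'=y(\si\om)$ as follows:
\begin{equation}\label{eq:maps}
\begin{array}{c|l|l|l}
&y_1&y_2&y_3\\\hline
\wA&\la+\la^2+\la^4+\la^7y_3'&\la^3+\la^7(1+y_2')&\la^5+\la^6+\la^7y_1'\\
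\wB&\la+\la^2+\la^5+\la^7y_1'&\la^3+\la^7(1+y_2')&\la^4+\la^6+\la^7y_3'\\
\wC&\la+\la^2+\la^5+\la^7+\la^{10}y_3'&\la^3+\la^8+\la^9+\la^{10}y_1'&\la^4+\la^6+\la^{10}(1+y_2')\\
\wD&\la+\la^2+\la^5+\la^8+\la^{10}y_1'&\la^3+\la^7+\la^9+\la^{10}y_3'&\la^4+\la^6+\la^{10}(1+y_2')
\end{array}
\end{equation}
For $\wE$ we only need $y_3=\la^4+\la^6+\la^{11}+\la^{12}+\la^{13}y_1'$. We call $\om$ \emph{admissible} if
\begin{equation}\label{eq:adm}
y_1(\si^k\om)<\mu\quad\forall k\ge0,\qquad\text{and}\qquad
y_3(\si^k\om)<\begin{cases}t&\text{if }\om_k\in\set{\wA,\wC,\wE},\\ \hat t&\text{if }\om_k=\wD.\end{cases}
\end{equation}

\begin{proposition}\label{prop:patterns}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Every sequence in $\U_\beta$ has a tail which either lies in $\widetilde\U_\beta$ or, after a renaming of letters, equals $\ba(\om)$ for an admissible $\om$. If $\beta\le1.533$, then $\om$ can be taken in $\set{\wC,\wD}^\N$.
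\item If $1.532\le\beta\le1.538$ and $\om\in\set{\wA,\wB,\wC,\wD}^\N$ is admissible, then $\ba(\om)\in\U_\beta$.
\end{enumerate}
\end{proposition}

\subsection{Holes and forks}
Each function in Table \ref{tab:values} is monotone on $[3/2,\beta_*]$. Numerical bounds given without comment follow from monotonicity and the values at the endpoints.

\begin{table}[ht]
\begin{tabular}{c|ccccccccc}
$\beta$&$\la$&$\rho$&$\beta^2-\beta$&$\mu$&$t$&$\beta t$&$\la+\la^2$&$\rho\la^2$&$\rho\la^3$\\\hline
$1.5$&.6667&1&.75&1.125&.375&.5625&1.1111&.4444&.2963\\
$1.52$&.6579&.9231&.7904&1.2014&.3186&.4843&1.0907&.3995&.2628\\
$\beta_*$&.6478&.8393&.8393&1.2956&.2481&.3830&1.0674&.3522&.2282
\end{tabular}
\medskip
\caption{Values rounded to four decimals.}\label{tab:values}
\end{table}

\begin{lemma}\label{lem:ineq}
For $3/2<\beta\le\beta_*$ we have
\begin{enumerate}[{\rm(a)}]
\item $\rho\ge2\la^2$, \ $\mu\le s-2\la^3$, \ and \ $\beta\rho-1\ge2\la-1>\la^3$;
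\item $\beta^2-\beta+\rho\la^3>1$ \ and \ $\max\set{t,\la+\la^2+\beta-\beta^2}<\rho\la^2$;
\item $\beta^2-\beta-1+\rho>\la$ \ and \ $\rho-t>\la^2+\la^5$;
\item $\rho-\min\set{t,\la^3}>\la^2+\la^5+\la^7$;
\item $\max\set{\rho,s-\la-t}\ge\la+\la^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of $\rho\ge2\la^2$ and $\mu\le2\la$ is equivalent to $\beta\le\beta_*$. Also $s-2\la^3=\la(2+\rho-2\la^2)\ge2\la$, and $2\la-1-\la^3=(1-\la)(\la^2+\la-1)>0$.

(b) Use Table \ref{tab:values} on $[1.5,1.52]$ and on $[1.52,\beta_*]$ separately.

(c) The left-hand sides have the negative derivatives $2\beta-1-s^2$ and $3\beta^2-2\beta-1-s^2$. At $\beta_*$ they exceed $0.67$ and $0.59$, while the right-hand sides are always below $0.67$ and $0.58$.

(d) Let $R=\rho-\la^2-\la^5-\la^7$. At $\beta=1.534$ we have $R-\la^3\approx0.0029$ and $R-t\approx0.0025$. The function $R-\la^3$ decreases in $\beta$, because $\rho=\sum_{k\ge1}\la^k-1$. On $[1.534,\beta_*]$ the derivative of $R-t$ exceeds $(3\beta^2-2\beta-1)-s^2+2\la^3>2.99-3.51+0.54>0$.

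(e) With $\xi=1-t-\la$ one checks that $s-\la-t=\rho+\xi$ and $\la+\la^3=\rho+\xi/\mu$. Now use $\mu>1$.
\end{proof}

A letter $i$ is \emph{available} at $x\in\Delta_\beta$ if $x_i\ge\la$, and then $\beta x-\one_i\in\Delta_\beta$ is a \emph{child} of $x$. Codings of $x$ correspond to infinite chains of children. Since $s<3\la$, a point has at most two children. The points with two children are those of $O_\beta$, and we call them \emph{forks}. The points with no child form the triangle $H=\set{x\in\Delta_\beta:x<(\la,\la,\la)}$. We call $f_i^k(H)$ a \emph{hole of level $k$}. For $k\ge1$,
\[
f_1^k(H)=\set{x\in\Delta_\beta:x_2,x_3<\la^{k+1},\ x_2+x_3>s\la^{k+1}}.
\]
The points of this set satisfy
\begin{equation}\label{eq:hole}
x_1>s-2\la^{k+1}\ge1\qquad\text{and}\qquad x_2,x_3\in J_k:=(\rho\la^{k+1},\la^{k+1}).
\end{equation}
The intervals $J_k$ are disjoint, as $\rho>\la$. The next lemma is \cite[Proposition 3.7]{BMS}. We include a proof in the present notation.

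\begin{lemma}\label{lem:holes}
$S_\beta=\Delta_\beta\setminus\bigcup_{i=1}^3\bigcup_{k\ge0}f_i^k(H)$.
\end{lemma}

\begin{proof}
The only chain starting in $f_i^k(H)$ ends in $H$. Conversely, it suffices to show that a point $x$ outside the holes has a child outside the holes. If only the letter $1$, say, is available, then the child has its last two coordinates below $1$. By \eqref{eq:hole} the only holes it could lie in are the $f_1^k(H)$, and then $x$ would lie in $f_1^{k+1}(H)$. Now suppose that $x$ has two children, say $(1+u,v,w)$ and $(u,1+v,w)$, both in holes. Then $u,v,w$ lie in the same $J_k$ and have sum $\rho$. This is impossible, since $3\rho\la^2>\rho$ and $3\la^3<2\la^2\le\rho$.
\end{proof}

Let $x\in U_\beta$ be a fork, and suppose that its coding accepts the letter $2$ and rejects the letter $1$. The rejected child $(u,1+v,w)$ lies in $f_2^k(H)$ for some $k\ge1$, which we call the \emph{level} of the fork. Then $u,w\in J_k$. We call $w$, which is shared by both children, the \emph{passive} coordinate. The rejected child lies in $f_2^k(H)$ if and only if the accepted child $(1+u,v,w)$ lies in
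\[
Y_k:=\set{y\in\Delta_\beta:y<(1+\la^{k+1},\ \la+\la^2+\dots+\la^{k+1}-1,\ \la^{k+1})}.
\]
In general, if $i$ is rejected and $j$ is accepted, the accepted child $z$ satisfies $(z_i,z_j,z_l)\in Y_k$, where $l$ is the third letter. We then say that $z$ lies in $Y_k$ \emph{with frame} $(i,j,l)$.

\begin{lemma}\label{lem:levels}
$Y_k\cap U_\beta=\emptyset$ for $k\ge3$. Hence every fork in $U_\beta$ has level $1$ or $2$, and its passive coordinate lies in $(\rho\la^3,\la^2)$.
\end{lemma}

\begin{proof}
Suppose that $y=(1+u,v,w)\in Y_k\cap U_\beta$, with $k\ge3$ minimal. Then $v<\la$. For $k=3$ this follows from $v<0.61$, and for $k\ge4$ the point $y$ would otherwise be a fork of level $k-1$. On the other hand,
\begin{equation}\label{eq:v}
v>\rho-2\la^{k+1}\ge2\la^2(1-\la^{k-1}),
\end{equation}
which exceeds $\la$ if $k\ge5$. So $k\in\set{3,4}$, and the first letter is $1$.

Put $u'=\beta^2-\beta-1+\beta^2u$ and $v'=\beta^2v-1$. Both are positive, by Lemma \ref{lem:ineq}(b) and \eqref{eq:v}. So the child of $y$ is a fork with children $(u',1+v',\beta^2w)$ and $(1+u',v',\beta^2w)$. Its level is $k-2$, and so $u'$ or $v'$ lies in $J_{k-2}$. But $u'<\la^{k-1}-0.16<\rho\la^{k-1}$. If $k=4$, then $v'>1-2\la^3>\la^3$. If $k=3$, then $v'<\la+\la^2+\beta-\beta^2<\rho\la^2$. This is a contradiction.
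\end{proof}

\subsection{The five words}
For a point with a given coding, $x^{(k)}$ will denote the point reached after $k$ letters.

\begin{lemma}\label{lem:Y1}
The coding of any $y\in Y_1\cap U_\beta$ begins with $113$, and $x^{(3)}$ lies in $Y_2$ with frame $(1,3,2)$.
\end{lemma}

\begin{proof}
Since $y_2,y_3<\la^2$, the first two letters are $11$. Then $x^{(2)}_1>\beta^2-\beta-1+\rho>\la$ and $x^{(2)}_3>\rho>\la$, so $x^{(2)}$ is a fork. Its passive coordinate is $\beta^3y_2<t<\rho\la^2$, so its level is $2$. The child given by the letter $3$ has third coordinate larger than $\beta\rho-1>\la^3$. Hence it is not the rejected one.
\end{proof}

In this situation $y$ is expressed through $y'=(x_1^{(3)},x_3^{(3)},x_2^{(3)})$ by the vector on the left of the following equivalence, which holds for every $y'\in\Delta_\beta$:
\begin{equation}\label{eq:Y1}
\big(\la+\la^2+\la^3y_1',\ \la^3y_3',\ \la^3(1+y_2')\big)\in Y_1\quad\Longleftrightarrow\quad y'<(\mu,\ \beta-1,\ t).
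\end{equation}

\begin{lemma}\label{lem:Y2}
The coding of any $y\in Y_2\cap U_\beta$ begins with one of the words $\wA,\dots,\wE$ in such a way that the point reached after this word, read in its frame, is a point $y'\in Y_2$. Moreover $y_1'<\mu$; also $y_3'<t$ for the words $\wA,\wC,\wE$, and $y_3'<\hat t$ for the word $\wD$.
\end{lemma}

\begin{proof}
We have $y_2<\la^3(1+t)<\la^2$ and $y_3<\la^3$, so the coding begins with $11$. As $x_1^{(2)}<\beta^2-\beta-1+\la<\la$ and $x_3^{(2)}<\la$, the third letter is $2$. The point $z=x^{(3)}$ satisfies
\[
z<(1-t,\ t,\ 1),\qquad\text{and hence}\qquad z_1>\rho-t,\quad z_3>\rho>\la.
\]

\emph{Step 1.} Suppose $z_1\ge\la$, so that $z$ is a fork. The child given by the letter $1$ has first coordinate below $\beta-\beta t-1<0.17<\rho\la^3$, so it is the accepted one. The rejected child has third coordinate above $\beta\rho-1>\la^3$, so the level is $1$. Thus $x^{(4)}$ lies in $Y_1$ with frame $(3,1,2)$, and Lemma \ref{lem:Y1} yields the word $\wA$.

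\emph{Step 2.} From now on let $z_1<\la$. The fourth letter is $3$. Since $x^{(4)}<(1,\beta t,\beta-1)$, the fifth letter is $1$, and
\[
x^{(5)}=(\beta^2z_1-1,\ \beta^2z_2,\ \beta^2z_3-\beta).
\]
Here the letter $1$ is not available. The letter $3$ is available, since $z_3>\max\set{\rho,s-\la-t}\ge\la+\la^3$. If $x^{(5)}$ were a fork, its passive coordinate would be $\beta^3z_1-\beta$. This exceeds $\la^2$ by Lemma \ref{lem:ineq}(c), contrary to Lemma \ref{lem:levels}. So $z_2<\la^3$, the sixth letter is $3$, and
\begin{equation}\label{eq:x6}
x^{(6)}<(\beta^2-\beta,\ 1,\ \mu-1).
\end{equation}
It follows that $x^{(6)}_2>0.7$ and $x_3^{(6)}<0.3$. So the letter $2$ is available and the letter $3$ is not.

\emph{Step 3.} Suppose $x_1^{(6)}\ge\la$, so that $x^{(6)}$ is a fork. If $1$ is rejected, the rejected child has first coordinate below $\mu-1<\rho\la^2$. The level is then $2$, and we obtain the word $\wB$, with $y_1'=\beta x_1^{(6)}<\mu$. If $2$ is rejected, the rejected child has first coordinate below $\mu\le s-2\la^3$. By \eqref{eq:hole} the level is then $1$, and Lemma \ref{lem:Y1} yields the word $\wC$.

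\emph{Step 4.} Suppose $x_1^{(6)}<\la$. The seventh letter is $2$. Since $x^{(7)}<(1,\beta-1,0.46)$, the eighth letter is $1$, and
\[
x^{(8)}<(\beta-1,\ \beta^2-\beta,\ \beta^2(\mu-1)).
\]
If this point were a fork, its passive coordinate would be $\beta^3x_1^{(6)}-\beta$. This exceeds $\la^2$, because $x_1^{(6)}>s-\mu\ge2\la^3>\la^2+\la^5$. So $x^{(8)}$ is not a fork, and $x^{(9)}<(1,1,1)$.

If the ninth letter were $3$, then $x_3^{(9)}<\beta^3(\mu-1)-1<0.09$, and the other two coordinates would exceed $\rho-0.09>\la$. We would have a fork with passive coordinate below $0.14$, contrary to Lemma \ref{lem:levels}. So the ninth letter is $2$, and $x^{(9)}<(\beta^2-\beta,\mu-1,1)$. This is \eqref{eq:x6} with the letters $2$ and $3$ exchanged. Furthermore, $z_1>\rho-\min\set{t,\la^3}$, so Lemma \ref{lem:ineq}(d) gives $x_1^{(9)}=\beta^6z_1-\beta^4-\beta>\la$. Step 3 now applies to $x^{(9)}$. It yields either the word $\wD$, with $y_1'<\mu$, or the word $\wE$.

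The bounds on $y'$ for $\wA,\wC,\wE$ come from \eqref{eq:Y1}. For $\wD$, by \eqref{eq:maps}, the inequality $y_2<\la^3(1+t)$ is equivalent to $y_3'<\hat t$.
\end{proof}

For the converse we need bounds that do not presuppose uniqueness. Let $1.532\le\beta\le1.538$. The four maps in \eqref{eq:maps} are contractions, increasing in $\la$ and in $y'$. Evaluating them at $\beta=1.532$ shows that they map $[0,1.28]\times[0,0.36]\times[0,0.28]$ into itself. The same evaluation gives $\beta^3y_3<0.9996$ on the images, and for $\wA,\wB,\wC$ it gives $\beta^3y_2-1<0.261<t$. Hence for every $\om\in\set{\wA,\wB,\wC,\wD}^\N$,
\begin{equation}\label{eq:box}
y(\om)\le(1.28,\ 0.36,\ 0.28),\qquad y_3(\om)<\la^3,\qquad y_2(\om)<\la^3(1+t)\ \text{ if }\om_1\ne\wD.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:patterns}]
(i) A unique coding outside $\widetilde\U_\beta$ meets a fork. By Lemmas \ref{lem:levels} and \ref{lem:Y1} its orbit then reaches $Y_2$, in some frame. Applying Lemma \ref{lem:Y2} repeatedly and discarding the first word, we get an admissible $\om$ with $y(\si^k\om)\in Y_2$ for all $k$. In particular $y_1(\si^k\om)>1+\rho\la^3>1.2$. If $\beta\le1.533$, then an occurrence of $\wA$ or $\wB$ would give $y_1>1.256>\mu$. An occurrence of $\wE$ would give $\beta^3y_3>\la+\la^3+\la^8+\la^9+1.2\la^{10}>1.0007$. Both are impossible.

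(ii) We have $\mu<1+\la^3$ for $\beta\le1.538$. So \eqref{eq:adm}, \eqref{eq:box} and the last sentence of the previous proof show that $y(\si^k\om)\in Y_2$ for all $k$. We must check that every rejected child along $\ba(\om)$ lies in a hole.

A letter $i\ne a_k$ is available at $x^{(k-1)}$ exactly when $x_i^{(k)}\ge1$, and this coordinate is multiplied by $\beta$ at each step until $i$ is next read. So we examine $x_i^{(k)}$ at the times $k\ge1$ with $a_k\ne a_{k+1}=i$. There are three kinds of such times.

At the end of a word the point lies in $Y_2$, with a frame whose second entry is the letter just read. Three letters before the end of $\wA$ or $\wC$ the same holds with $Y_1$, by \eqref{eq:Y1}. In both cases the rejected child lies in a hole. Also $x_i^{(k)}<1+\la^2<\beta$, so $i$ was not available at an earlier step since it was last read.

At all other times, let $y$ and $y'$ be the points before and after the current word. Then $x_i^{(k)}$ is one of
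\[
\beta^2y_2,\qquad\beta^3y_3,\qquad\la+\la^3y_1',
\]
which are below $1$ because $y\in Y_2$ and $y_1'<\mu$, or one of
\begin{gather*}
\la(1+y_2'),\quad\la+\la^2y_3',\quad\la+\la^4y_3',\quad\la+\la^5(1+y_2'),\\
\la+\la^3+\la^4y_3',\quad\la+\la^3+\la^6y_3',\quad\la+\la^4+\la^6y_1',
\end{gather*}
which are below $0.99$ by \eqref{eq:box}. So there are no other forks.
\end{proof}

\begin{example}
Let $\beta=1.535$, so that $\la\approx0.6515$. After six letters the orbit of $\ba(\wB^\f)=(1123132)^\f$ reaches its only fork, approximately $(0.818,0.875,0.176)$. Choosing the letter $1$ there forces the letters $22$, and leads to $(0.603,0.630,0.636)\in H$. So this coding belongs to $\U_\beta\setminus\widetilde\U_\beta$.
\end{example}

\section{Phase transitions of $U_\beta$ for $d=2$ and $M=1$}\label{sec:transitions}

Both transitions will be reduced to Proposition \ref{prop:X} for $(n,M)=(2,1)$, where $\kappa=\tau$. For a binary sequence $\ep$ let $\bar\ep$ be its complement.

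\begin{lemma}\label{lem:binary}
Let $V(\ep)=\Lambda+\Lambda'\sum_{j\ge1}\ep_jz^j$, where $\Lambda\in\R$, $\Lambda'>0$ and $0<z<1/2$. Let $W_c$ be the set of $\ep\in\set{0,1}^\N$ with $V(\si^k\ep)<c$ and $V(\si^k\bar\ep)<c$ for all $k\ge0$.
\begin{enumerate}[{\rm(i)}]
\item $W_c$ is countable if $c<V(\tau)$, is uncountable with $h(W_c)=0$ if $c=V(\tau)$, and contains a subshift of positive entropy if $c>V(\tau)$.
\item Suppose $V(\si^k\ep)<c$ whenever $\ep_k\ep_{k+1}=01$, and $V(\si^k\bar\ep)<c$ whenever $\ep_k\ep_{k+1}=10$. Then some tail of $\ep$ is constant or lies in $W_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $V$ is continuous and strictly increasing. So (i) is Proposition \ref{prop:X}, applied to the arrays with rows $\ep$ and $\bar\ep$. For (ii), every tail starting after an occurrence of $01$ is at most some $\si^k\ep$ with $\ep_k\ep_{k+1}=01$. The same holds for $\bar\ep$.
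\end{proof}

Since $\wB$ is always followed by $11$, the first ten letters of $\ba(\om)$ determine $\om_1$. So $\om\mapsto\ba(\om)$ is injective, and a subshift of itineraries with positive entropy yields, by shifting and renaming letters, a subshift of codings with positive entropy. Also, a set of itineraries with $h=0$ yields a set of codings with $h=0$.

The derivative of $\hat t$ is $\beta^7(8+9\beta-10\beta^2)-3\beta^2-1$. So $\hat t$ and $\hat t-t$ are decreasing, and evaluation gives
\begin{equation}\label{eq:that}
\hat t>0.28\quad\text{for }\beta\le1.5367,\qquad\hat t<t\quad\text{for }\beta\ge1.5373.
\end{equation}
Finally, let $\theta\approx1.53416$ be the root in $(1,2)$ of $\chi(x)=x^5-x^3-x^2-x-1$. We have
\begin{equation}\label{eq:theta}
1-\beta^3t=(\beta-1)\chi(\beta),\qquad\beta^4(\mu-\la-\la^2-\la^4)=(\beta^2-\beta+1)\chi(\beta).
\end{equation}

\subsection{The transition at $\beta_-$}

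\begin{proposition}\label{prop:minus}
The number $\beta_-$ is transcendental. The set of admissible itineraries in $\set{\wC,\wD}^\N$ is countable if $\beta<\beta_-$, is uncountable with $h=0$ if $\beta=\beta_-$, and contains a subshift of positive entropy if $\beta_-<\beta\le\theta$.
\end{proposition}

\begin{proof}
Let $1.532\le\beta\le1.538$ for the moment. For $\om,\om'\in\set{\wC,\wD}^\N$ we have $\mu+y_3(\om)>\mu+\la^4>1.28\ge y_1(\om')$. Since $\la^7-\la^8=\la^{10}\mu$, \eqref{eq:maps} gives
\begin{equation}\label{eq:order}
y_1(\wC\om)>y_1(\wD\om')\qquad\text{and}\qquad y_2(\wD\om)>y_2(\wC\om').
\end{equation}

Given $\ep\in\set{0,1}^\N$, put $\ep_0=0$. Let $\om^-(\ep)$ be the itinerary whose $j$th pair of words is $\wC\wD$ if $\ep_j\ne\ep_{j-1}$, and $\wD\wD$ otherwise. In letters,
\[
\wD\wD=1123132123\,1132123132,\qquad\wC\wD=1123131223\,2231213231,
\]
with total frames $(1,2,3)$ and $(2,1,3)$. So the $j$th block of $20$ letters has $1$ and $2$ exchanged exactly when $\ep_{j-1}=1$. Reading off the places of the letter $1$, and taking $x=\beta$ in Definition \ref{def:pm}, we find
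\begin{equation}\label{eq:Vminus}
y_1(\om^-(\ep))=\sum_{j\ge0}(P_{\ep_j}+Q_{\ep_{j+1}})\la^{20j}=\Lambda+\Lambda'\sum_{j\ge1}\ep_j\la^{20j}.
\end{equation}
Here $\Lambda,\Lambda'\in\mathbb Q(\la)$, and $\Lambda'>0$ by \eqref{eq:order}. Let
\[
\nu=\om^-(\tau)=\wC\wD\,\wD\wD\,\wC\wD\,\wC\wD\,\wC\wD\ldots.
\]
The equation defining $\beta_-$ is $y_1(\nu)=\mu$. For every itinerary $y_1$ decreases with $\beta$, while $\mu$ increases. So the root is unique, and evaluation gives $1.5325<\beta_-<1.5326$. It is transcendental by \eqref{eq:Vminus} and Lemma \ref{lem:classical}(iii).

Write $y^-$ for $y$ evaluated at the base $\beta_-$. Put $V(\ep)=y_1^-(\om^-(\ep))$ and $c=\mu(\beta)$, so that $c-V(\tau)$ has the sign of $\beta-\beta_-$. Note that $\si^{2k}\om^-(\ep)$ equals $\om^-(\si^k\ep)$ if $\ep_k=0$, and equals $\om^-(\si^k\bar\ep)$ if $\ep_k=1$.

\emph{Upper bound.} Let $\beta\le\beta_-$, and let $\om\in\set{\wC,\wD}^\N$ be admissible. Then
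\begin{equation}\label{eq:below}
y_1^-(\si^k\om)<c\le y_1^-(\nu)\qquad\forall k\ge0.
\end{equation}
We claim that $\om$ avoids the patterns
\[
\wC{*}\wD{*}\wD,\qquad\wC{*}\wD{*}\wC\wC,\qquad\wC{*}\wD{*}\wC\wD\wC{*}\wD,
\]
where $*$ stands for either word. To see this, expand $y_1^-(\nu)$ by \eqref{eq:maps}. The coordinates used at the first nine words are $1,3,2,3,2,1,1,3,2$. The formula for the third coordinate is the same for $\wC$ and $\wD$, so the starred words do not matter. Apart from them, each pattern differs from $\nu$ only in its last word, and by \eqref{eq:order} that difference increases the value. This contradicts \eqref{eq:below}, and proves the claim.

Suppose that $\wC$ occurs in $\om$ at both an even and an odd place. By the first pattern, from some point on no two words $\wD$ are at distance $2$. So a late $\wD$ at place $j$ has $\wC$ at the places $j\pm2$, and by the second pattern there is a $\wD$ at place $j+3$. By induction $\om$ then ends in $(\wC\wC\wD)^\f$, which contains the third pattern. Hence there is no late $\wD$, and $\om$ ends in $\wC^\f$.

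Otherwise $\om$ or $\si\om$ equals some $\om^-(\ep)$. By \eqref{eq:below} and Lemma \ref{lem:binary}(ii), a tail of $\ep$ is constant or lies in $W_c$. Lemma \ref{lem:binary}(i) gives countability for $\beta<\beta_-$, and $h=0$ for $\beta=\beta_-$.

\emph{Lower bound.} Let $\beta_-\le\beta\le\theta$, $\ep\in W_c$ and $\om=\om^-(\ep)$. For even $k$ we have $y_1(\si^k\om)\le y_1^-(\si^k\om)<c$. For odd $k$ the itinerary $\si^k\om$ begins with $\wD$, so $y_1(\si^k\om)<y_1^-(\nu)\le c$ by \eqref{eq:order}. By \eqref{eq:box}, \eqref{eq:that} and \eqref{eq:theta}, we also have $y_3(\si^k\om)<\la^3\le\min\{t,\hat t\}$. Thus $\om$ is admissible, and Lemma \ref{lem:binary}(i) completes the proof.
\end{proof}

\subsection{The transition at $\beta_+$}

\begin{proposition}\label{prop:plus}
The number $\beta_+$ is transcendental. The set of admissible itineraries is countable if $\beta_+<\beta\le\beta_*$, and has $h=0$ if $\beta=\beta_+$. Its intersection with $\set{\wA,\wB}^\N$ is uncountable if $\beta=\beta_+$, and contains a subshift of positive entropy if $1.5367\le\beta<\beta_+$.
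\end{proposition}

\begin{proof}
For $\ep\in\set{0,1}^\N$ let $\om^+(\ep)=\om^+(\bar\ep)$ be the itinerary whose $j$th word is $\wA$ if $\ep_{j+1}\ne\ep_j$, and $\wB$ otherwise. Suppose $\ep_1=1$. The $j$th block of seven letters has $1$ and $3$ exchanged exactly when $\ep_j=0$. Hence
\begin{equation}\label{eq:Vplus}
\begin{split}
y_3(\om^+(\ep))&=\sum_{j\ge1}\la^{7(j-1)}\big(\bar\ep_j(\la+\la^2)+\ep_{j+1}\la^4+\bar\ep_{j+1}\la^5+\ep_j\la^6\big)\\
&=\Gamma+\Gamma'\sum_{j\ge1}\ep_j\la^{7j},
\end{split}
\end{equation}
where $\Gamma\in\mathbb Q(\la)$ and $\Gamma'=\la^{-10}(1-\la-\la^4-\la^5+\la^9)>0$. Let $\nu=\om^+(\tau)=\wB\wA\wA\wA\wB\wA\wB\ldots$. The equation defining $\beta_+$ is $y_3(\nu)=t$.

For any itinerary $\om$ we have $\la^3(t-y_3(\om))=\la+\la^2-1-\la^3y_3(\om)$, and the letter $3$ does not occur before the fourth place. So for $1.532\le\beta\le\beta_*$,
\begin{equation}\label{eq:derivative}
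\frac{d}{d\la}\Big(\la^3\big(t-y_3(\om)\big)\Big)\ge1+2\la-\sum_{k\ge7}k\la^{k-1}>2.29-1.99=0.3.
\end{equation}
Thus the root $\beta_+$ is unique, and evaluation gives $1.5373<\beta_+<1.5374$. It is transcendental by \eqref{eq:Vplus} and Lemma \ref{lem:classical}(iii).

Write $y^+$ for $y$ evaluated at the base $\beta_+$, and let $V$ be the last expression in \eqref{eq:Vplus} at this base. Put $c=t(\beta_+)+0.3\beta_+^3(1/\beta-1/\beta_+)$, so that $c-V(\tau)$ has the sign of $\beta_+-\beta$. By \eqref{eq:derivative},
\begin{equation}\label{eq:transfer}
\begin{split}
y_3(\om)<t\ \Longrightarrow\ y_3^+(\om)<c\qquad&\text{if }\beta\ge\beta_+,\\
y_3^+(\om)<c\ \Longrightarrow\ y_3(\om)<t\qquad&\text{if }\beta\le\beta_+.
\end{split}
\end{equation}

\emph{Upper bound.} We first show that $y_3^+(\om)>y_3^+(\nu)$ unless $\om$ begins with $\wA$ or $\wB\wA$. In this paragraph $\la=1/\beta_+$. By \eqref{eq:maps} and \eqref{eq:box},
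\[
y_3^+(\nu)=\la^4+\la^6+\la^7y_3^+(\si\nu)<\la^4+\la^6+\la^{10},
\]
and the last number is less than $y_3^+(\om)$ when $\om_1\in\set{\wC,\wD,\wE}$. Moreover,
\[
y_3^+(\si\nu)\le\la^5+\la^6+1.28\la^7<\la^4+\la^6+\la^{12},
\]
and the last number is less than $y_3^+(\si\om)$ when $\om_2\ne\wA$. This settles the case $\om_1=\wB$.

Now let $\beta\ge\beta_+$, and let $\om$ be admissible. By \eqref{eq:that} and \eqref{eq:transfer}, $y_3^+(\si^k\om)<c\le y_3^+(\nu)$ whenever $\om_k\ne\wB$. So every word other than $\wB$ is followed by $\wA$ or $\wB\wA$. Hence a tail of $\om$ equals $\om^+(\ep)$ for some $\ep$, and $\ep$ satisfies the hypothesis of Lemma \ref{lem:binary}(ii). Lemma \ref{lem:binary}(i) gives countability for $\beta>\beta_+$, and $h=0$ for $\beta=\beta_+$.

\emph{Lower bound.} Let $1.5367\le\beta\le\beta_+$, $\ep\in W_c$ and $\om=\om^+(\ep)$. By \eqref{eq:transfer}, $y_3(\si^k\om)<t<0.27$ whenever $\om_k=\wA$. So every tail of $\om$ beginning with $\wA$ has
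\[
y_1<\la+\la^2+\la^4+0.27\la^7<1.267<\mu.
\]
Prefixing $\wB$ replaces $y_1$ by $\la+\la^2+\la^5+\la^7y_1$. This increasing contraction sends $\mu$ to $\la+\la^2+\la^4$, which is less than $\mu$ by \eqref{eq:theta}. So all tails of $\om$ have $y_1<\mu$, and $\om$ is admissible. Lemma \ref{lem:binary}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
By Theorem \ref{th:main}, $\widetilde U_\beta$ is countably infinite for $\beta_G<\beta\le\beta_*$, and it equals $U_\beta$ for $\beta\le3/2$. For $\beta>3/2$ we combine Propositions \ref{prop:patterns}, \ref{prop:minus} and \ref{prop:plus} with Lemma \ref{lem:dim}. This proves the theorem, except for (iii) in the range $\theta<\beta\le1.5367$.

In that range every $\om\in\set{\wB,\wD}^\N$ is admissible. Indeed, by \eqref{eq:maps} the words $\wB$ and $\wD$ act on $y_1$ as increasing contractions. They send $\mu$ to $\la+\la^2+\la^4$ and to the smaller number $\la+\la^2+\la^5+\la^7$, respectively. Both values are less than $\mu$ by \eqref{eq:theta}, so $y_1(\om)<\mu$. Also $y_3(\om)\le0.28<\hat t$ by \eqref{eq:box} and \eqref{eq:that}. Proposition \ref{prop:patterns}(ii) and Lemma \ref{lem:dim} give $\dim_HU_\beta>0$.
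\end{proof}

\end{document}
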